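\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newenvironment{caselist}
 {\renewcommand{\theenumi}{\thethm.\arabic{enumi}}%
  \renewcommand{\labelenumi}{(\theenumi)}\begin{enumerate}}
 {\end{enumerate}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Spreads of low degree]{Classification of the low-degree spreads of
$\PG(3,q)$ of class coprime to $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
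A spread of $\PG(3,q)$, or equivalently an ovoid of the Klein quadric
$Q^+(5,q)$, is described by two polynomials in two variables. We classify the
spreads for which these polynomials have degree at most $q^{1/4}$, provided
that the class of the associated line congruence is coprime to $q$. The proviso
is automatic when $q$ is prime, and more generally when the characteristic
exceeds the degree. Apart from the regular spread, there are only two families
of degree $3$ and three of degree $5$. Earlier classifications of low-degree
spreads required the polynomials to have a special shape.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{spread} of $\PG(3,q)$ is a set of $q^2+1$ pairwise disjoint lines. By
work of Andr\'e \cite{Andre}, these spreads yield precisely the translation
planes of order $q^2$ whose kernel contains $\F_q$, and hence all translation
planes of order $q^2$ when $q$ is prime. The Klein correspondence identifies
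them with the ovoids of $Q^+(5,q)$. In suitable coordinates, any spread consists
of the row spaces of the matrices
\[
\begin{pmatrix}0&0&1&0\\0&0&0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0&x&y\\0&1&-g(x,y)&f(x,y)\end{pmatrix}
\qquad(x,y\in\F_q)
\]
for some $f,g\in\F_q[X,Y]$. These lines form a spread exactly when
\begin{equation}\label{spread}
(x-x')\bigl(f(x,y)-f(x',y')\bigr)+(y-y')\bigl(g(x,y)-g(x',y')\bigr)\ne0
\end{equation}
for all distinct $(x,y),(x',y')\in\F_q^2$. In terms of the map $F:=(-g,f)$,
this says that $F+\lambda\cdot\mathrm{id}$ permutes $\F_q^2$ for every
$\lambda\in\F_q$.

Spreads are plentiful: Andr\'e's construction alone gives $2^{q-1}$ of them.
However, few are known for which $d:=\max(\deg f,\deg g)$ is small compared to
$q$. The problem of classifying these was taken up by Bartoli, Durante and
Grimaldi \cite{BDG}, who treated the case $g\in Y+\F_q[X]$ for
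$q>6.3(d+1)^{13/3}$. The subcase $g=Y$, which corresponds to ovoids of $Q(4,q)$,
is due to Bartoli and Durante \cite{BD}.

Here we solve this problem for $f$ and $g$ of arbitrary shape and $q\ge d^4$,
subject to a coprimality condition which always holds when $q$ is prime.

To state the answer, we combine $f$ and $g$ into one polynomial. Write
$\bx:=(X,Y)$, $\bu:=(U,V)$, and $\theta:=XV-YU$.

\begin{defn}
A \emph{form} is a nonzero polynomial $P(\bx,\bu)=f(X,Y)U+g(X,Y)V$ with
$f,g\in\F_q[X,Y]$. It is a \emph{spread form} if \eqref{spread} holds. Its
\emph{degree} is $d:=\max(\deg f,\deg g)$, and its \emph{class} is the degree in
$T$ of $P(\bx+T\bu,\bu)$.
\end{defn}

Thus $P$ is a spread form if and only if $P(\bx_0+T\bu_0,\bu_0)$ permutes $\F_q$
for all $\bx_0,\bu_0\in\F_q^2$ with $\bu_0\ne0$. The class is $d$ or $d-1$
(Lemma~\ref{class}). It is the class of the line congruence parametrized above,
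that is, the number of its lines in a general plane, counted with multiplicity.

A \emph{change of coordinates} is a substitution
$(\bx,\bu)\mapsto(\bx\Gamma+\bx_0,\bu\Gamma)$ with $\Gamma\in\GL_2(\F_q)$ and
$\bx_0\in\F_q^2$. Two forms are \emph{equivalent} if one is obtained from the
other by changing coordinates, multiplying by an element of $\F_q^*$, and adding
an element of $\F_qU+\F_qV+\F_q\theta$. These operations preserve the property
of being a spread form, and they move the spread by a projectivity. For
$\eps\in\F_q$ put
\[
Q_\eps:=X^2+XY+\eps Y^2\qquad\text{and}\qquad Z_\eps:=XU+(X+\eps Y)V.
\]
We can now state the classification.

\begin{thm}\label{main}
Let $q$ be a prime power, and let $P$ be a form over\/ $\F_q$ of degree at most
$q^{1/4}$ whose class is coprime to $q$. Then $P$ is a spread form if and only
if it is equivalent to one of these:
\begin{caselist}
\item\label{f1} $Z_\eps$, where $T^2+T+\eps$ is irreducible over\/ $\F_q$;
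\item\label{f2} $X^3U+3(X^2+Y)V$, where $q\equiv2\pmod3$;
\item\label{f3} $Q_1\cdot(Z_1+\theta)$, where $q\equiv2\pmod3$;
\item\label{f4} $X^5U+5(X^3+Y)V$, where $q\equiv\pm2\pmod5$;
\item\label{f5} $Q_{-1}^2\cdot(Z_{-1}+2\theta)-5eQ_{-1}\cdot(Z_{-1}+\theta)
+5e^2Z_{-1}$, where $e\in\{0,1\}$ and $q\equiv\pm2\pmod5$.
\end{caselist}
\end{thm}

\begin{rmk}
What is new here is that the list is complete. The form \eqref{f1} gives the
regular spread, and \eqref{f2} gives the spreads of Betten and Walker
\cite{Betten,Walker}. The form \eqref{f4} comes from the flocks of Kantor and
Payne \cite{K86,Payne}. The form \eqref{f3} and the case $e=0$ of \eqref{f5} give
$j$-planes with $j=1$ and $j=2$ \cite{K82,JPW}. Here $F$ can be identified with
one of the complete mappings $\gamma X^{q+2}$ and $\gamma X^{2q+3}$ of
$\F_{q^2}$ from \cite{Z-sub}. The plane given by \eqref{f5} with $e=1$ has a
cyclic affine homology group of order $q+1$, so it too comes from a flock, by
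\cite{BEP,Johnson}. When $f$ and $g$ are homogeneous cubics, the theorem follows
from the classification of complete mappings by Ding, Xiong and Zieve
\cite[Thm.~1.1]{DXZ}.
\end{rmk}

\begin{cor}\label{prime}
Let $q$ be a power of a prime $p$, and let $P$ be a spread form of degree
$d\le q^{1/4}$. Assume that $d<p$, as is automatic if $q=p$. Then $P$ is
equivalent to one of \eqref{f1}--\eqref{f5}. In particular $d\in\{1,3,5\}$, and
if $q\equiv1$ or $4\pmod{15}$ then the translation plane is Desarguesian.
\end{cor}

\begin{rmk}
We do not classify the spread forms whose class is divisible by $p$, which
\cite{BD,BDG} do allow for their special $g$. Further examples occur in that
case, such as the semifield form $XU-nY^pV$ with $p$ odd and $n$ a nonsquare.
Also, the exponent $1/4$ in Theorem~\ref{main} cannot be replaced by any number
greater than $1/2$. Indeed, if $q$ is an odd power of $2$ and $s:=\sqrt{2q}$,
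then the L\"uneburg spread is given by $(X^{s+1}+Y^s)U+YV$ (see \cite{BZ}), which
has odd class.
\end{rmk}

The proofs in \cite{BD,BDG} analyze the components of the hypersurface defined
by the left side of \eqref{spread}. We work instead with the permutation
polynomials obtained by restricting $P$ to lines, which for symplectic spreads
appear in \cite{BZ}. Weil's bound and the classification of exceptional
polynomials of degree coprime to $q$ describe these polynomials one at a time.
We then exploit the fact that they all come from a single polynomial which is
linear in $U$ and $V$.

The two halves of the argument are linked by the next notion. Recall that the
Dickson polynomial $D_n(T,a)$ is defined by $D_n(T+a/T,a)=T^n+(a/T)^n$.

\begin{defn}
A \emph{type} is a nonempty sequence $(n_1,\dots,n_r)$ of primes which do not
divide $q(q-1)$. A polynomial over a field $\mathcal F\supseteq\F_q$ \emph{has
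this type} if it equals
\[
\ell_0\circ D_{n_1}(T,a_1)\circ\ell_1\circ\dots\circ D_{n_r}(T,a_r)\circ\ell_r
\]
for some degree-one $\ell_i\in\mathcal F[T]$ and some $a_i\in\mathcal F$, where
$a_i=0$ whenever $n_i\mid(q+1)$. A form $P=fU+gV$ is \emph{of Dickson type} if
\[
H_P(T):=f(T,\mu T+\nu)+\mu\,g(T,\mu T+\nu)
\]
has some type over the rational function field $\F_q(\mu,\nu)$.
\end{defn}

\begin{thm}\label{generic}
A spread form of degree at most $q^{1/4}$ is of Dickson type if its class is
greater than $1$ and coprime to $q$.
\end{thm}

\begin{thm}\label{rigid}
For every prime power $q$, each spread form of Dickson type is equivalent to one
of \eqref{f2}--\eqref{f5}.
\end{thm}

Section~2 contains the proof of Theorem~\ref{generic}. In Section~3 we reduce
Theorem~\ref{rigid} to forms of class $3$ and $5$, and we settle these cases in
Sections~4 and~5. Theorem~\ref{main} and Corollary~\ref{prime} are deduced in
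Section~6. Throughout, $p$ is the characteristic of $\F_q$.

\section{Restrictions of spread forms to lines}

The goal of this section is Theorem~\ref{generic}. We rely on two known results,
both of which can be found in \cite[\S8.4]{Z-exc}. The first is a consequence of
Weil's bound \cite{vzG}. The second goes back to Fried's proof of Schur's
conjecture \cite{Fried}; see also \cite[Appendix]{Mueller}. A polynomial over
$\F_q$ is \emph{exceptional} if it permutes infinitely many finite extensions
of~$\F_q$.

\begin{lemma}\label{weil}
A permutation polynomial of\/ $\F_q$ of degree at most $q^{1/4}$ is exceptional.
\end{lemma}

\begin{lemma}\label{schur}
An exceptional polynomial over\/ $\F_q$ of degree coprime to $q$ is a composition
of degree-one polynomials over\/ $\F_q$, monomials $T^n$ with $n$ a prime not
dividing $q-1$, and polynomials $D_n(T,a)$ with $a\in\F_q^*$ and $n$ a prime not
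dividing $q^2-1$. In particular, it has some type if its degree exceeds $1$.
\end{lemma}

We next compare the class of a form with its degree.

\begin{lemma}\label{class}
Let $P$ be a form of degree $d$ and class $N$, and let $A$ be the coefficient of
$T^N$ in $P(\bx+T\bu,\bu)$. Then either $N=d$ and $A\in\F_q[U,V]$, or $N=d-1$ and
$A=A_1\theta+A_0$ with $A_0,A_1\in\F_q[U,V]$, where $A_1$ is nonzero and
homogeneous of degree $N$.
\end{lemma}

\begin{proof}
Let $f_i$ and $g_i$ be the homogeneous parts of $f$ and $g$ of degree $i$. The
coefficient of $T^d$ is $Uf_d(\bu)+Vg_d(\bu)$. If this vanishes then
$f_dU+g_dV=A_1(X,Y)\theta$ for some nonzero homogeneous $A_1$ of degree $d-1$.
Since $\theta$ is fixed by $\bx\mapsto\bx+T\bu$, the coefficient of $T^{d-1}$ is
then $A_1(\bu)\theta+Uf_{d-1}(\bu)+Vg_{d-1}(\bu)$, which is nonzero.
\end{proof}

Fix a type $(n_1,\dots,n_r)$, and put $N:=n_1\cdots n_r$ and
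$m_i:=n_{i+1}\cdots n_r$. Each $n_i$ is odd, since $q(q-1)$ is even. The identity
\begin{equation}\label{scale}
D_n(\gamma T,a)=\gamma^nD_n(T,a/\gamma^2)
\end{equation}
shows that the polynomials of this type over $\mathcal F$ are those of the shape
\begin{equation}\label{normal}
A\cdot\bigl(D_{n_1}(T+s_1,a_1)\circ\dots\circ D_{n_r}(T+s_r,a_r)\bigr)+B
\end{equation}
with $A\in\mathcal F^*$ and $B,s_i,a_i\in\mathcal F$, where $a_i=0$ whenever
$n_i\mid(q+1)$.

\begin{lemma}\label{eqns}
There are polynomials $\Phi_1,\dots,\Phi_{N-1}$ over\/ $\F_q$, of degree less
than $N$, such that for any field $\mathcal F\supseteq\F_q$ a degree-$N$
polynomial $\sum_{j=0}^Nh_jT^{N-j}$ over $\mathcal F$ has type $(n_1,\dots,n_r)$
if and only if every $\Phi_j$ vanishes at $(h_1/h_0,\dots,h_{N-1}/h_0)$.
\end{lemma}

\begin{proof}
Regard the $s_i$, and those $a_i$ for which $n_i\nmid(q+1)$, as indeterminate
parameters. Give $s_i$ degree $m_i$ and $a_i$ degree $2m_i$. These degrees are
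distinct and less than $N$, because $n_i\ge3$. By \eqref{scale}, the coefficient
$c_j$ of $T^{N-j}$ in the composition in \eqref{normal} is homogeneous of degree
$j$. Setting all parameters but one equal to zero, we see that
\[
c_{m_i}-(N/m_i)s_i\qquad\text{and}\qquad c_{2m_i}+(N/m_i)a_i
\]
involve only parameters of degree less than $m_i$ and $2m_i$, respectively. As
$p\nmid N$, it follows by induction that each parameter is a polynomial in
$c_1,\dots,c_{N-1}$, which is homogeneous of the same degree as that parameter
when $c_j$ is given degree $j$. Substituting these polynomials for the
parameters in the formulas for $c_1,\dots,c_{N-1}$ gives the required equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $P$ have degree $d$ and class $N$, so that $2\le N\le d$. On putting
$\mu=V/U$ and $\nu=-\theta/U$ we get $Y=\mu X+\nu$, and hence
\begin{equation}\label{PH}
P=U\cdot H_P(X).
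\end{equation}
Thus $H_P$ has degree $N$. Write $H_P=\sum_{j=0}^Nh_jT^{N-j}$, where each
$h_j\in\F_q[\mu,\nu]$ has degree at most $d+1$.

Suppose that $H_P$ has no type. By Lemma~\ref{eqns}, for each type with product
$N$ we can choose $j$ so that $h_0^{N-1}\Phi_j(h_1/h_0,\dots,h_{N-1}/h_0)$ is
nonzero. This is a polynomial in $\mu$ and $\nu$ of degree at most $(N-1)(d+1)$.
Let $\Psi$ be the product of $h_0$ and all the chosen polynomials. Every
specialization of $H_P$ at a point of $\F_q^2$ permutes $\F_q$. If $h_0$ does not
vanish at the point, then this specialization has some type with product $N$, by
Lemmas~\ref{weil} and~\ref{schur}. Therefore $\Psi$ vanishes on $\F_q^2$, so that
$\deg\Psi\ge q$.

Let $\tau(N)$ be the number of sequences of odd primes with product $N$, so that
$\tau(1)=1$. For $N>1$ we have $\tau(N)=\sum_n\tau(N/n)$, where $n$ runs over the
odd primes dividing $N$. Since $3^{-2}+5^{-2}+7^{-2}+\cdots<1/4$, induction gives
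$\tau(N)\le N^2/4$ for $N>1$. Hence $\deg\Psi\le(d+1)(1+d^3/4)<d^4\le q$, a
contradiction.
\end{proof}

\section{Spread forms of Dickson type}

We now show that a spread form of Dickson type has class $3$ or $5$. The reason
is that the derivative of $P$ along lines is quadratic in $U$ and $V$, which
leaves room for only one Dickson factor, and only for one of small degree. The
following notation is in force for the rest of the paper.
\begin{itemize}
\item $k$ is an algebraic closure of $\F_q$, and $R:=k[X,Y,U,V]$;
\item $S:=k[U,V,\theta]$, $K$ is the fraction field of $S$, and $t:=X/U$;
\item $E_T:=E(\bx+T\bu,\bu)$ and
$\partial E:=U\,\partial E/\partial X+V\,\partial E/\partial Y$;
\item a rational function has \emph{weight} $j$ if it is homogeneous of degree
$j$ in $U$ and $V$ (zero has every weight);
\item \emph{conjugation} raises all coefficients to the $q$-th power.
\end{itemize}

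Since $X=tU$ and $Y=tV-\theta/U$, the elements $U,V,\theta,t$ are algebraically
independent and $R\subseteq S[1/U][t]\subseteq K[t]$. The map $E\mapsto E_T$
fixes $K$ and sends $t$ to $t+T$. Hence $\deg_tE=\deg_TE_T$, and $\partial$ acts
on $K[t]$ as $d/dt$. In particular, if $\phi\in k[X,Y]$ has degree $m$ and top
homogeneous part $\phi_m$, then as a polynomial in $t$ it has degree $m$ and
leading coefficient $\phi_m(U,V)$. Changes of coordinates, even those defined
over $k$, preserve $R$, $S$, $K[t]$, $\partial$, $\deg_t$ and weights.

\begin{rmk}\label{spec}
Let $M\in S$ have weight $j$, and specialize $\bu$ to a nonzero $\bu_0\in k^2$.
Then $M$ becomes a polynomial of degree at most $j$ in the nonzero linear
polynomial $\theta(\bx,\bu_0)$, and its coefficient in degree $j$ does not depend
on $\bu_0$. For $\bu_0=(0,1)$ we get a polynomial in $X$, which is zero exactly
when $M\in US$.
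\end{rmk}

\begin{lemma}\label{inv}
We have $R\cap K=S$, and every divisor in $R$ of a nonzero element of $S$ lies
in $S$.
\end{lemma}

\begin{proof}
An element of $R\cap K$ lies in $S[1/U]$. By Remark~\ref{spec} we have
$S\cap UR=US$, so the element lies in $S$. The second assertion follows because
$\deg_t$ is additive on products.
\end{proof}

In particular, two forms whose difference lies in $K$ are equivalent.

Call a nonzero element of $R$ \emph{primitive} if it has no nonconstant divisor
in $S$. The ring $K[t]$ is obtained from $R$ by inverting the nonzero elements of
$S$. By Lemma~\ref{inv} and unique factorization in $R$, each nonzero $z\in K[t]$
is therefore the product of an element of $K$ and a primitive element $z^*$,
which is unique up to a factor in $k^*$. For the same reason, if $Z$ is primitive
and $A\in K$ satisfies $AZ\in R$, then $A\in S$. If $z$ is defined over $\F_q$
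then we may take $z^*$ to be defined over $\F_q$, by scaling one of its
coefficients to be~$1$.

The \emph{height} $\hgt(z)$ is the total degree of $z^*$ in $U$ and $V$. It is
additive on products, and is unaffected by conjugation or by changes of
coordinates. Moreover, $\hgt(z)=0$ if and only if $z=A\phi$ with $A\in K$ and
$\phi\in k[X,Y]$.

\begin{lemma}\label{integral}
If $E\in R$ and no prime element of $S$ divides $E_T-E$, then $K[E]\cap R=S[E]$.
\end{lemma}

\begin{proof}
Suppose that $\sum A_iE^i\in R$, where the $A_i$ lie in $K$ but not all in $S$.
Let $D\in S$ be their least common denominator, and let $\pi$ be a prime factor
of $D$. By Lemma~\ref{inv}, $\pi$ is prime in $R$ and some $DA_i$ is not in
$\pi R$. Since $\sum DA_iE_T^i\equiv0\pmod\pi$, the image of $E_T$ in
$(R/\pi R)[T]$ is algebraic over the domain $R/\pi R$. It is therefore constant,
so $\pi$ divides $E_T-E$.
\end{proof}

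The next lemma is the only place in the proof of Theorem~\ref{rigid} where we
use \eqref{spread}.

\begin{lemma}\label{noplane}
Let $P$ be a spread form, and let $\phi\in\F_q[X,Y]$ have degree $m\ge3$ with
$p\nmid m$. Then $P\notin K[\phi]$.
\end{lemma}

\begin{proof}
Suppose that $P\in K[\phi]$. If $P\in S[\phi]$, then comparing terms of weight
$1$ gives $P=F_1(\phi)U+F_2(\phi)V+F_3(\phi)\theta$ with $F_i\in k[T]$. The map
$\phi\colon\F_q^2\to\F_q$ takes the same value at two distinct points $\bx_0$ and
$\bx_0+\bu_0$. Then $P(\bx_0,\bu_0)=P(\bx_0+\bu_0,\bu_0)$, which is impossible.

Thus, by Lemma~\ref{integral}, some prime of $S$ divides $\phi_T-\phi$. This
prime divides $\phi_m(U,V)$, so it is linear in $U$ and $V$ and vanishes at some
nonzero $\bu_0\in k^2$. Then $\phi(\bx+T\bu_0)=\phi(\bx)$, so $\phi$ is a
polynomial in one linear combination of $X$ and $Y$. This combination is the only
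prime factor of $\phi_m$, so it can be chosen over $\F_q$. After a change of
coordinates we may thus assume that $\phi\in\F_q[X]$.

By \eqref{PH} and the uniqueness of $\phi$-adic expansions, $H_P(T)$ lies in
$k[\mu,\nu][\phi(T)]$. Since $\phi$ is separable of degree at least $3$, for all
but finitely many $x\in k$ there are distinct $x_1,x_2\in k\setminus\{x\}$ with
$\phi(x_i)=\phi(x)$. Then $H_P(x)=H_P(x_i)$. Substituting $\mu=Y/(x-x_i)$ and
$\nu=-\mu x_i$ yields
\[
(x-x_i)f(x,Y)+Yg(x,Y)=(x-x_i)f(x_i,0)+Yg(x_i,0)\qquad(i=1,2).
\]
Subtracting one equation from the other shows that $f(x,Y)$ has degree at most
$1$ in $Y$, and it follows that $g(x,Y)$ is constant. Hence $g\in\F_q[X]$, so
\eqref{spread} fails for the points $(0,0)$ and $(0,1)$.
\end{proof}

\begin{lemma}\label{two}
Let $\phi,\psi\in k[X,Y]$ be nonconstant, and suppose that $\psi=A\phi+B$ with
$A,B\in K$. Then either $A,B\in k$, or there exist $j\ge0$ and a change of
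coordinates over $k$ after which $\phi=X^{p^j}$ and $\psi=Y^{p^j}$.
\end{lemma}

\begin{proof}
Comparing leading coefficients in $t$ shows that $\phi$ and $\psi$ have the same
degree $m$, and that $A=\psi_m(U,V)/\phi_m(U,V)$. If $A\in k$ then
$B\in K\cap k[X,Y]=k$, so assume $A\notin k$.

If $\partial\phi=0$ then $\partial\psi=0$. In this case $\phi$ and $\psi$ are
$p$-th powers in $k[X,Y]$, and $A$ is a $p$-th power in $k(U,V)$. The element
$\psi^{1/p}-A^{1/p}\phi^{1/p}$ of $K[t]$ lies in $K$, because its $p$-th power
does. By taking $p$-th roots repeatedly, we may therefore assume that
$\partial\phi\ne0$.

Specializing $\bx$ in $\partial\psi=A\,\partial\phi$ now gives $A=L_1/L_2$ with
linearly independent $L_1,L_2\in kU+kV$. Then $L_2\psi-L_1\phi$ lies in
$R\cap K=S$ and has weight $1$, so it has degree at most $1$ in $X$ and $Y$.
Hence $m=1$. Finally, the linear parts of $\phi$ and $\psi$ are independent since
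$A\notin k$.
\end{proof}

For an odd prime $n\ne p$, let $\Omega_n$ be the set of the $(n-1)/2$ elements
$\zeta+2+\zeta^{-1}$, where $\zeta\in k^*$ has order $n$. Differentiating the
equation which defines $D_n$ gives
\begin{equation}\label{deriv}
D_n'(T,a)=n\prod_{\rho\in\Omega_n}(T^2-\rho a).
\end{equation}
If $n\nmid(q^2-1)$ then conjugation permutes $\Omega_n$ without fixed points. We
also note that, by \eqref{scale}, $D_n(T,a)$ is $T$ times a product of factors
$T^2-\kappa a$ with $\kappa\in k$.

\begin{prop}\label{35}
Let $P$ be a spread form of Dickson type and of class $N$. Then
\[
P=A\,D_N(z,a)+B\quad\text{with}\quad z=t+s,
\]
where $A,B,s,a\in K$ are defined over\/ $\F_q$ and have weights $N+1$, $1$, $-1$,
$-2$. Moreover, either
\begin{caselist}
\item $N=3$, $q\equiv2\pmod3$, $a=0$ and $\hgt(z)=1$; or
\item $N=5$, $q\equiv\pm2\pmod5$ and $a\ne0$.
\end{caselist}
\end{prop}

\begin{proof}
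Let $H_P$ have type $(n_1,\dots,n_r)$. By \eqref{scale}, \eqref{normal} and
\eqref{PH}, we have $P=Aw_1+B$, where
\[
w_{r+1}:=t,\qquad z_i:=w_{i+1}+s_i,\qquad w_i:=D_{n_i}(z_i,a_i),
\]
and where $A,B,s_i,a_i\in K$ are defined over $\F_q$ and have weights $N+1$, $1$,
$-m_i$, $-2m_i$. Here $P\in K[w_i]$, and $\deg_tw_i=n_i\cdots n_r$ is at least $3$
and coprime to $p$. Thus Lemma~\ref{noplane} gives
\begin{equation}\label{positive}
\hgt(w_i)>0\qquad(1\le i\le r).
\end{equation}
On the other hand, $\partial P=A\prod_iD_{n_i}'(z_i,a_i)$ is a nonzero element of
$R$ of weight $2$, so
\begin{equation}\label{budget}
\sum_{i=1}^r\hgt\bigl(D_{n_i}'(z_i,a_i)\bigr)\le2.
\end{equation}
Fix $i$, and write $n,z,a,w$ for $n_i,z_i,a_i,w_i$. There are three cases.

First suppose that $a=0$. Then $w=z^n$, so $\hgt(z)\ge1$ by \eqref{positive}. The
$i$-th summand in \eqref{budget} is $(n-1)\hgt(z)$. Hence this summand equals
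$2$, with $n=3$ and $\hgt(z)=1$. Also $q\equiv2\pmod3$, since $n\nmid q(q-1)$.

Next suppose that $a\ne0$ and that $\hgt(z^2-\rho a)>0$ for all
$\rho\in\Omega_n$. Since $a\ne0$ we have $n\nmid q(q^2-1)$, so $n\ge5$. By
\eqref{deriv}, the $i$-th summand is at least $(n-1)/2$. Hence it equals $2$,
with $n=5$ and $q\equiv\pm2\pmod5$.

If every $i$ falls under one of these two cases, then $r=1$ and we are done. So
suppose that $a\ne0$ and that $\hgt(z^2-\rho a)=0$ for some $\rho\in\Omega_n$.
Again $n\nmid q(q^2-1)$, so it suffices to show that $N=n=5$. The conjugate
$\rho'$ of $\rho$ differs from $\rho$, and we can write
\[
z^2-\rho a=A_1\phi\qquad\text{and}\qquad z^2-\rho'a=A_2\psi
\]
with $A_1,A_2\in K^*$ and $\phi,\psi\in k[X,Y]$. We apply Lemma~\ref{two} to the
relation $\psi=(A_1/A_2)\phi+(\rho-\rho')a/A_2$. If both of its coefficients lie
in $k$, then $a/A_1\in k$, so $z^2-\kappa a$ has height zero for every
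$\kappa\in k$. Then $z$ and $w$ have height zero, contrary to \eqref{positive}.

Therefore $2\deg_tz$ is a power of $p$. Since $\deg_tz$ is odd, this forces $p=2$
and $\deg_tz=1$, so that $\partial z=1$. After a change of coordinates over $k$
we have $z^2+\rho a=X^2/U^2$ and $z^2+\rho'a=Y^2/V^2$. Each
$\kappa\in k\setminus\{\rho,\rho'\}$ equals $\alpha^2\rho+(1+\alpha^2)\rho'$ for
some $\alpha\in k\setminus\{0,1\}$, and then
\begin{equation}\label{chartwo}
z^2+\kappa a=\bigl(\alpha XV+(1+\alpha)YU\bigr)^2/(UV)^2.
\end{equation}
Here $\alpha XV+(1+\alpha)YU$ is irreducible and is not in $S$, so
\eqref{chartwo} has height $2$. Thus $\Omega_n\setminus\{\rho,\rho'\}$ is stable
under conjugation. If it were nonempty then it would have at least two elements,
contrary to \eqref{budget}. Hence $n=5$, and $w=z(z^2+\rho a)(z^2+\rho'a)$ because
$p=2$. Taking $\kappa=0$ in \eqref{chartwo}, we find that $w$ is a $K$-multiple of
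\[
E:=X^2Y^2\bigl(\alpha XV+(1+\alpha)YU\bigr)
\]
for some $\alpha\notin\{0,1\}$. The leading coefficient of $E_T$ is $U^3V^3$, and
neither $U$ nor $V$ divides $E_T-E$. By Lemma~\ref{integral} we have $P\in S[E]$.
As $P$ and $E$ both have weight $1$, it follows that $P\in kE+S$, so $N=5$.
\end{proof}

\begin{rmk}\label{ZC}
In Proposition~\ref{35}, write $z=Z/C$, where $Z:=z^*$ is defined over $\F_q$ and
$C\in K$. Since $\partial z=1$, we have $C=\partial Z$. So $C$ lies in $S$ and has
weight $\hgt(z)+1$. Also $A$ is the leading coefficient of $P_T$, so by
Lemma~\ref{class} it lies in $S$ and has degree at most $1$ in $\theta$.
Consequently, if $C^2$ divides $A$ then $C\in\F_q[U,V]$. If in addition
$\hgt(z)=1$, then $Z$ is a form of class one, and Lemma~\ref{class} shows that it
has degree one.
\end{rmk}

\section{Spread forms of class $3$}

Here we prove Theorem~\ref{rigid} for forms of class $3$. We start with a
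normalization which will also serve for class $5$. Put
$C_\eps:=U^2+UV+\eps V^2$. Direct expansion gives
\begin{equation}\label{norm}
\partial Z_\eps=C_\eps\qquad\text{and}\qquad
Z_\eps^2-\theta Z_\eps+\eps\theta^2=Q_\eps C_\eps.
\end{equation}

\begin{lemma}\label{elliptic}
Let $T^2+T+\eps$ be irreducible over\/ $\F_q$, and let $Z$ be a form of degree one
such that $C:=\partial Z$ is irreducible in\/ $\F_q[U,V]$. After a change of
coordinates, we have $C=C_\eps$ and $Z\in Z_\eps+\F_q\theta$. There are then
linearly independent conjugate zeros $\bu_1,\bu_2\in\F_{q^2}^2$ of $C$, and
$\gamma_1,\gamma_2\in\F_{q^2}^*$, such that
\[
Z(\bx,\bu_i)=\gamma_i\,\theta(\bx,\bu_i)\qquad\text{and}\qquad
(\gamma_1-\gamma_2)^2=1-4\eps.
\]
If $\gamma_1\gamma_2=\eps$, then a further change of coordinates which fixes
$C_\eps$ and $\theta^2$ makes $Z=Z_\eps$.
\end{lemma}

\begin{proof}
The norm $\F_{q^2}\to\F_q$ is surjective, so every irreducible binary quadratic
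form over $\F_q$ is the norm written in some basis. We may thus assume that
$C=C_\eps$. Then $(Z-Z_\eps)_T$ is independent of $T$, so
$Z=Z_\eps+\delta\theta+L$ with $\delta\in\F_q$ and $L\in\F_qU+\F_qV$.

Let $\omega_1,\omega_2$ be the roots of $T^2-T+\eps$, and put
$\bu_i:=(\omega_i-1,1)$ and $\gamma_i:=\omega_i+\delta$. Then $\gamma_i\ne0$ and
$(\gamma_1-\gamma_2)^2=1-4\eps$. Also $C(\bu_i)=0$ and
$Z(\bx,\bu_i)=\gamma_i\theta(\bx,\bu_i)+L(\bu_i)$. Hence there is a unique
$\bx_0\in k^2$ for which $Z(\bx_0,\bu)$ is identically zero, and uniqueness implies
that $\bx_0\in\F_q^2$. Translating by $\bx_0$ makes $L=0$.

Finally, $\gamma_1\gamma_2=\delta^2+\delta+\eps$, which equals $\eps$ only when
$\delta\in\{0,-1\}$. The change of coordinates given by $(X,Y)\mapsto(X+Y,-Y)$
fixes $C_\eps$, negates $\theta$, and interchanges $Z_\eps$ with $Z_\eps-\theta$.
\end{proof}

We will recognize \eqref{f2} and \eqref{f3} by means of the identities
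\begin{align}
U^2\bigl(X^3U+3(X^2+Y)V\bigr)&=(XU+V)^3-V^3-3UV\theta,\label{id2}\\
C_1Q_1\cdot(Z_1+\theta)&=Z_1^3+\theta^3,\label{id3}
\end{align}
the second of which follows from \eqref{norm}.

\begin{prop}\label{three}
A spread form of Dickson type and class $3$ is equivalent to \eqref{f2} or
\eqref{f3}.
\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{35} and Remark~\ref{ZC}. We have
$\partial P=3(A/C^2)Z^2$, where $Z^2$ is primitive of weight $2$. Hence $A/C^2$ is
a constant, and after scaling $P$ we have $A=C^2$. Thus $C\in\F_q[U,V]$, the form
$Z$ has degree one, and
\begin{equation}\label{cube}
CP=Z^3-M,
\end{equation}
where $M:=-CB$ lies in $R\cap K=S$ and has weight $3$. We distinguish cases
according to the factorization of $C$.

Suppose that $C$ is irreducible over $\F_q$, and apply Lemma~\ref{elliptic} with
$\eps=1$. Specializing \eqref{cube} at $\bu_1$ and $\bu_2$ gives
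$\gamma_1^3=\gamma_2^3$, by Remark~\ref{spec}. Since $\gamma_1\ne\gamma_2$, it
follows that $-3\gamma_1\gamma_2=(\gamma_1-\gamma_2)^2=-3$. So we may assume that
$Z=Z_1$, and then $P$ is equivalent to \eqref{f3} by \eqref{id3}.

Suppose that $C$ has two non-proportional linear factors over $\F_q$. We may
assume that $C=UV$, so that $Z=XV+\delta\theta+L$ with $\delta\in\F_q$ and
$L\in\F_qU+\F_qV$. Specializing \eqref{cube} at $(0,1)$ and $(1,0)$ gives
$(1+\delta)^3=\delta^3$. This is impossible because $q\equiv2\pmod3$.

In the remaining case $C$ has a repeated factor. After changing coordinates and
scaling $Z$ and $P$, we may assume that $C=U^2$. Then $Z=XU+L$, where $L\in S$ has
weight $1$, and \eqref{cube} gives $M-L^3\equiv3XUL^2\pmod{U^2}$. Thus $3XL^2$ is
congruent mod $U$ to $(M-L^3)/U$, which is an element of $S$ of weight $2$. By
Remark~\ref{spec}, the specialization of $3XL^2$ at $(0,1)$ has degree at most $2$
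in $X$. Therefore $L\in\F_qU+\F_qV$. Since $Z$ is primitive, $L$ is not a multiple
of $U$, so a change of coordinates fixing $X$ and $U$ makes $L=V$. Now
\eqref{id2} shows that $P$ is equivalent to \eqref{f2}.
\end{proof}

\section{Spread forms of class $5$}

We complete the proof of Theorem~\ref{rigid} by treating class $5$. Assume that
$q\equiv\pm2\pmod5$. We have $D_5(T,a)=T^5-5aT^3+5a^2T$, and
$\Omega_5=\{\rho_1,\rho_2\}$ consists of the two conjugate roots of $T^2-3T+1$. The
polynomial $T^2+T-1$ is irreducible over $\F_q$, as its roots are the $\rho_i-2$.

For arbitrary $e\in\F_q$, let $P_e$ be the form given by the formula in
\eqref{f5}. Then
\begin{align}
X^5U+5(X^3+Y)V&=U\,D_5(X,-V/U)-5V\theta/U,\label{id4}\\
C_{-1}^2P_e&=D_5(Z_{-1},\,\theta^2+eC_{-1})+2\theta^5+5eC_{-1}\theta^3.
\label{id5}
\end{align}
To verify \eqref{id5}, expand the right side in powers of $e$, and use
\eqref{norm} together with
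\begin{align*}
D_5(T,\theta^2)+2\theta^5&=(T+2\theta)(T^2-\theta T-\theta^2)^2,\\
T^3-2\theta^2T-\theta^3&=(T+\theta)(T^2-\theta T-\theta^2).
\end{align*}

\begin{lemma}\label{e}
If $e\in\F_q^*$ then $P_e$ is equivalent to $P_1$.
\end{lemma}

\begin{proof}
Let $\omega\in\F_{q^2}$ satisfy $\omega^2=\omega+1$. Then
$Q_{-1}=(X+\omega^qY)(X+\omega Y)$ and
$(Z_{-1}-\theta)+\omega\theta=(X+\omega^qY)(U+\omega V)$. Pick
$\beta\in\F_{q^2}$ of norm $e$. The change of coordinates which multiplies
$X+\omega Y$ by $\beta$ multiplies each of $Q_{-1}$, $Z_{-1}$ and $\theta$ by $e$.
It therefore sends $P_e$ to $e^3P_1$.
\end{proof}

For the rest of this section, $P$ is a spread form of Dickson type and class $5$,
and we use the notation of Proposition~\ref{35} and Remark~\ref{ZC}.

\begin{lemma}\label{cubed}
The element $C^3$ divides $A$.
\end{lemma}

\begin{proof}
The coefficients of $T$ and $T^2$ in $P_T=A\,D_5(z+T,a)+B$ are
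\[
5A(z^2-\rho_1a)(z^2-\rho_2a)\qquad\text{and}\qquad5Az(2z^2-3a),
\]
and both lie in $R$. Let $v$ be the valuation attached to a prime factor of $C$ in
$R$, and put $j:=v(C)$. Since $Z$ is primitive, $v(z)=-j$. If
$v(z^2-\rho_ia)\le-2j$ for both $i$, then the first coefficient shows that
$v(A)\ge4j$. Otherwise $v(z^2-\rho_ia)>-2j$ for some $i$, so that $v(a)=-2j$. Now
$2z^2-3a=2(z^2-\rho_ia)+(2\rho_i-3)a$, where $(2\rho_i-3)^2=5\ne0$. Hence
$v(2z^2-3a)=-2j$, and the second coefficient shows that $v(A)\ge3j$.
\end{proof}

Since $A$ has weight $6$ and $C$ has weight $\hgt(z)+1$, it follows that
$\hgt(z)\in\{0,1\}$.

\begin{prop}\label{five0}
If $\hgt(z)=0$ then $P$ is equivalent to \eqref{f4}.
\end{prop}

\begin{proof}
Here $Z$ is a degree-one polynomial in $\F_q[X,Y]$, so we may assume that $Z=X$
and $C=U$. Then $P=A'D_5(X,\alpha)+B$, where $A':=A/U^5$ and $\alpha:=aU^2$. The
element $\alpha$ has weight $0$, and it is nonconstant by Lemma~\ref{noplane}.
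Write $\alpha=L_1/L_2$, where $L_1,L_2\in S$ are coprime, are defined over $\F_q$,
and have the same positive weight.

We claim that $W_i:=L_2X^2-\rho_iL_1$ is primitive. Any prime of $S$ which
divides $W_i$ also divides the leading coefficient $L_2U^2$ of $(W_i)_T$. It
cannot divide $L_2$, since then it would divide $L_1$. So it is $U$, up to a
scalar. But then conjugation shows that $U$ divides both $W_1$ and $W_2$, and hence
both $L_1$ and $L_2$. This proves the claim.

Now $\partial P=(5A'U/L_2^2)\,W_1W_2$ lies in $R$ and has weight $2$. Thus $L_1$
and $L_2$ have weight $1$, and $A'U/L_2^2$ is a constant, which we may take to be
$1$ by scaling $P$. Then
\[
UP=L_2^2X^5-5L_1L_2X^3+5L_1^2X+UB,
\]
so $UB$ lies in $S$ and has weight $2$. Let $\beta_i(X)$ be the specialization of
$L_i$ at $\bu=(0,1)$. By Remark~\ref{spec}, each $\beta_i$ has degree at most $1$,
and $\beta_2^2X^5-5\beta_1\beta_2X^3+5\beta_1^2X$ has degree at most $2$. If
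$\beta_2\ne0$ then the first summand has larger degree than the other two, which
is impossible. So $\beta_2=0$, and then $\beta_1$ is constant. This means that
$L_2$ is a scalar multiple of $U$, and that $L_1\in\F_qU+\F_qV$. As $L_1$ and $L_2$
are coprime, a change of coordinates fixing $X$ and $U$ makes $\alpha=-V/U$. Since
$A'\in\F_q^*U$, the result follows from \eqref{id4}.
\end{proof}

\begin{prop}\label{five1}
If $\hgt(z)=1$ then $P$ is equivalent to \eqref{f5}.
\end{prop}

\begin{proof}
By Lemma~\ref{cubed}, we may scale $P$ so that $A=C^3$. Then $C\in\F_q[U,V]$, and
$Z$ is a form of degree one. With $M:=aC^2$ we have
\begin{align}
C^2P&=D_5(Z,M)+C^2B,\label{quint}\\
C\,\partial P&=5(Z^2-\rho_1M)(Z^2-\rho_2M).\label{dquint}
\end{align}
By \eqref{dquint}, $M$ is integral over $R$, so $M\in R\cap K=S$. Then
\eqref{quint} gives $C^2B\in S$. The weights of $M$ and $C^2B$ are $2$ and $5$.

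Each linear factor of $C$ divides one of the conjugate polynomials $Z^2-\rho_iM$.
It cannot divide both, since $Z$ is primitive. Hence $C$ is irreducible over
$\F_q$, and we apply Lemma~\ref{elliptic} with $\eps=-1$. Number the $\rho_i$ so
that $Z^2-\rho_iM$ vanishes at $\bu=\bu_i$. Write $M=m\theta^2+L_1\theta+L_2$, where
$m\in\F_q$ and $L_j\in\F_q[U,V]$ has weight $j$. Specializing at $\bu_i$ gives
$\gamma_i^2=\rho_im$ and $L_1(\bu_i)=L_2(\bu_i)=0$. Thus $m\ne0$, and
$M=m\theta^2+eC$ for some $e\in\F_q$. Moreover,
\[
\gamma_1^2+\gamma_2^2=3m\qquad\text{and}\qquad(\gamma_1\gamma_2)^2=m^2.
\]

We claim that $\gamma_1\gamma_2=-m$. This is clear if $p=2$, so let $p$ be odd.
Specializing \eqref{quint} at $\bu_1$ and $\bu_2$ gives
$D_5(\gamma_1,m)=D_5(\gamma_2,m)$, by Remark~\ref{spec}. Since
$\gamma_i^4=3m\gamma_i^2-m^2$, we have $D_5(\gamma_i,m)=2m\gamma_i(2m-\gamma_i^2)$.
As $\gamma_1\ne\gamma_2$, we obtain
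$2m=\gamma_1^2+\gamma_1\gamma_2+\gamma_2^2=3m+\gamma_1\gamma_2$, as claimed.

It follows that $5=(\gamma_1-\gamma_2)^2=5m$, so $m=1$ and $\gamma_1\gamma_2=-1$. By
Lemma~\ref{elliptic}, we may assume that $Z=Z_{-1}$ and $M=\theta^2+eC_{-1}$.
Comparing \eqref{quint} with \eqref{id5} gives $P-P_e\in K$, and Lemma~\ref{e}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Proposition~\ref{35}, the class is $3$ or $5$. The first case is
Proposition~\ref{three}, and the second is covered by Propositions~\ref{five0}
and~\ref{five1}.
\end{proof}

\section{Spreads of low degree}

We now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin by checking that each of \eqref{f1}--\eqref{f5} is a spread form. Fix
$\bx_0,\bu_0\in\F_q^2$ with $\bu_0\ne0$, and substitute $(\bx_0+T\bu_0,\bu_0)$ for
$(\bx,\bu)$. Then $U$, $V$, $\theta$ and $C_\eps$ become constants. If
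$T^2+T+\eps$ is irreducible then $C_\eps(\bu_0)\ne0$, so $Z_\eps$ becomes a
polynomial of degree one in $T$. This settles \eqref{f1}. Recall that $T^3$
permutes $\F_q$ when $q\equiv2\pmod3$, and that $D_5(T,a)$ permutes $\F_q$ for
every $a\in\F_q$ when $q\equiv\pm2\pmod5$ \cite[Ch.~3]{LMT}. Thus \eqref{id3} and
\eqref{id5} settle \eqref{f3} and \eqref{f5}. Likewise, \eqref{id2} and
\eqref{id4} settle \eqref{f2} and \eqref{f4} when the first coordinate of $\bu_0$
is nonzero. When it is zero, these two forms become polynomials of degree one
in~$T$.

Conversely, let $P$ be a spread form of degree $d\le q^{1/4}$ whose class $N$ is
coprime to $q$. If $N>1$ then Theorems~\ref{generic} and~\ref{rigid} give the
result, so assume that $N=1$. Then $P_T=P+T\,\partial P$, so $\partial P$ is
nonzero at every $(\bx_0,\bu_0)\in\F_q^2\times\F_q^2$ with $\bu_0\ne0$. If $d=2$
then Lemma~\ref{class} gives $\partial P=A_1\theta+A_0$, where
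$A_0,A_1\in\F_q[U,V]$ and $A_1$ is nonzero and linear. We can then choose $\bu_0$
with $A_1(\bu_0)\ne0$, and $\bx_0$ with
$\theta(\bx_0,\bu_0)=-A_0(\bu_0)/A_1(\bu_0)$, which is a contradiction. Hence
$d=1$, and $\partial P$ is an irreducible binary quadratic form over $\F_q$. By
Lemma~\ref{elliptic}, $P$ is equivalent to \eqref{f1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{prime}]
The class $N$ of $P$ satisfies $1\le N\le d<p$, so Theorem~\ref{main} applies.
Equivalent spread forms have the same degree, whence $d\in\{1,3,5\}$. If
$q\equiv1$ or $4\pmod{15}$ then only \eqref{f1} can occur, and it gives the
Desarguesian plane.
\end{proof}

\end{document}
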